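\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\hso}{H^*_{S^1}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Lb}{\overline{S^c}}
\newcommand{\on}{\{1,\ldots,n\}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf Hyperpolygon spaces and their cohomology:\\[4pt] a short proof}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Harada and Proudfoot presented the circle-equivariant cohomology ring of a
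hyperpolygon space by generators and relations. We give a short proof of their
theorem which assumes neither Konno's computation of the ordinary cohomology
ring nor surjectivity of the Kirwan map. The ordinary ring is obtained from a
linear change of coordinates and two dimension counts. The equivariant
relations are shown to be complete by evaluating them at vectors of signs.
The argument also works over the integers.
\end{quote}
}
\bigskip

A hyperk\"ahler quotient of a vector space by a compact group carries a vector
bundle for each representation of the group. One would like to present its
cohomology ring in terms of the characteristic classes of these bundles. For
the {\em hyperpolygon space} $X$, the hyperk\"ahler counterpart of the space
of $n$-gons in $\mathbb{R}^3$ with given side lengths, Konno \cite{Ko} found
such a presentation (Theorem \ref{ordinary}). Harada and Proudfoot
\cite[\S 3]{HP} found one for the equivariant cohomology with respect to the
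natural circle action (Theorem \ref{main}). Their theorem is the subject of
this paper; we do not revisit their results on the core of $X$.

The proof in \cite{HP} starts from Konno's ring, his stability criterion, and
his description of the fixed points. It uses Morse theory to establish
equivariant formality, and ends with a long change of basis showing that there
are enough relations. Hausel and Proudfoot \cite{HaP} gave a second proof. It
combines an abelianization theorem, based on equivariant integration, with the
equivariant cohomology of a hypertoric variety and a separate argument for
surjectivity of the Kirwan map. Surjectivity has since been proven for
hyperpolygons of any rank \cite{FiR} and for quiver varieties in general
\cite{MN}. A recent preprint \cite{O} describes the kernel for general quivers
through Coulomb branches, equivariantly for tori that preserve the holomorphic
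symplectic form. Our circle does not preserve that form.

We use none of these results. In Section \ref{ord} we show that $X$ has the
cohomology of the space of $n$-tuples in $\C P^1$ with at least three distinct
entries, taken equivariantly for rotations. Through the middle degree of $X$,
the missing tuples are too few to be noticed. Above the middle degree there is
no cohomology, because $X$ is homeomorphic to a smooth affine variety. This
proves Konno's theorem. In Section \ref{eq} we read the equivariant relations
off the moment map equations, and we replace the change of basis of \cite{HP}
by the substitutions $c_i=\pm1$. Apart from textbook algebraic topology, we
rely only on the theory of free affine quotients and the Andreotti--Frankel
theorem, both stated in Section \ref{ord}.

Several ingredients are borrowed. The change of coordinates is a
hyperk\"ahler rotation, which Nakajima \cite[\S 4]{Na} used to make quiver
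varieties affine. Lemma \ref{affine} is a special case of Crawley-Boevey's
lifting theorem \cite[3.3]{CB}, proven here by hand. Crawley-Boevey and Van den
Bergh \cite{CV} combined these two ideas to relate Betti numbers to point
counts; we add a codimension estimate and obtain the ring. The sections in
Lemma \ref{relations} are those of \cite{Ko,HP}, and the plan of reducing
modulo the equivariant parameter is that of \cite{HP}.

\section{Hyperpolygon spaces}\label{def}

Let $n\geq3$, let $\alpha_1,\ldots,\alpha_n$ be positive real numbers, and put
$a=\sum\alpha_i$. A set $S\subseteq\on$ is {\em short} if
$2\sum_{i\in S}\alpha_i<a$, and {\em long} if its complement $S^c$ is short.
As in \cite{Ko,HP}, we take $\alpha$ to be {\em generic}, meaning that
$2\sum_{i\in S}\alpha_i\neq a$ for all $S$. Each complementary pair then
contains exactly one short set, so there are $2^{n-1}-1$ nonempty short sets.

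A point $(p,q)\in T^*\C^{2n}$ consists of row vectors $p_1,\ldots,p_n$ and
column vectors $q_1,\ldots,q_n$, each with two entries. The group
$K=\big(SU(2)\times U(1)^n\big)/\{\pm1\}$ acts on the right, the element
$[A;e_1,\ldots,e_n]$ sending
\begin{equation}\label{action}
p_i\mapsto e_i^{-1}p_iA,\qquad q_i\mapsto A^{-1}q_ie_i.
\end{equation}
Let $N\subseteq T^*\C^{2n}$ be defined by the complex and real moment map
equations
\begin{alignat}{2}
\textstyle\sum_i q_ip_i&=0,&\qquad p_iq_i&=0\quad\text{for all }i,\label{cx}\\
\textstyle\sum_i (q_iq_i^*-p_i^*p_i)&=aI,&\qquad
|q_i|^2-|p_i|^2&=2\alpha_i\quad\text{for all }i.\label{re}
\end{alignat}
(It is customary to prescribe only the traceless parts of the two sums. This
is equivalent, since the equations on the right determine the traces.) Notice
that every $q_i$ is nonzero on $N$. The action of $K$ on $N$ is free, as we
will see in Section \ref{ord}, and the {\em hyperpolygon space} is $X=N/K$.
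The circle acts on $N$ and on $X$ by $\lambda\cdot(p,q)=(\lambda p,q)$.

A representation $\rho$ of $K$ gives an $S^1$-equivariant bundle on $X$, whose
sections are the functions $f$ on $N$ with $f(yk)=\rho(k)^{-1}f(y)$. Let
$\cL_{ij}$ be the line bundle given by the character $e_ie_j$, and let $\cK$
be the trivial line bundle on which $S^1$ acts with weight one. Writing $\eu$
for the equivariant Euler class, we put
$$c_i=\eu(\cL_{ii}),\qquad x=\eu(\cK),$$
and we let $p\in H^4_{S^1}(X)$ be the first Pontryagin class of the bundle
given by the adjoint action on $\mathfrak{su}(2)$. The letters $c_i$ and $p$
will also denote the corresponding universal classes in $H^*_K(pt)$ and their
images in the equivariant cohomology of any $K$-space. Coefficients are
rational except in Remark \ref{integers}; thus
$\eu(\cL_{ij})=\frac12(c_i+c_j)$.

Our computations take place in the graded ring
$$R=\Q[c_1,\ldots,c_n,p]\big/\langle p-c_1^2,\ldots,p-c_n^2\rangle,
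\qquad \deg c_i=2,\quad\deg p=4.$$
It is generated in degree $2$, and it is a free $\Q[p]$-module on the
squarefree monomials in the $c_i$. This ring is familiar from the study of
polygon spaces \cite{HK,FrR}, where it arises as follows.

\begin{lemma}\label{ambient}
Let $V=(\C^2\smallsetminus\{0\})^n$, with $K$ acting as it does on $q$.
Then $H^*_K(V)=R$.
\end{lemma}

\begin{proof}
The first factor of $V$ retracts onto its unit sphere, on which $K$ acts
transitively. The stabilizer of $\binom10$ is the torus
$K_1\cong U(1)^n/\{\pm1\}$ given by $A=\operatorname{diag}(e_1,e_1^{-1})$.
Therefore
$H^*_K(V)=H^*_{K_1}\big((\C^2\smallsetminus\{0\})^{n-1}\big)$. We have
$H^*_{K_1}(pt)=\Q[c_1,\ldots,c_n]$, and $p$ restricts to $c_1^2$ because $K_1$
acts on $\mathfrak{su}(2)$ by fixing an axis and rotating the orthogonal plane
by $e_1^2$. For $k\geq2$, the weights of $K_1$ on the $k$th copy of $\C^2$ are
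$e_1^{\pm1}e_k$, so its Euler class is $\frac14(c_k^2-c_1^2)$. Up to a scalar
this is monic in $c_k$, so it is not a zero divisor modulo the preceding
classes. Applying the Gysin sequence to one factor at a time gives
$\Q[c_1,\ldots,c_n]/\langle c_k^2-c_1^2\mid k\geq2\rangle=R$.
\end{proof}

\section{Ordinary cohomology of $X$}\label{ord}

\begin{theorem}[Konno \cite{Ko}]\label{ordinary}
The classes $c_i$ and $p$ identify $H^*(X)$ with the quotient of $R$ by the
ideal $R^{\geq2(n-2)}$ of elements of degree at least $2(n-2)$.
\end{theorem}

We will need three general facts.

\begin{itemize}
\item[(A)] Let a compact Lie group $K$ act unitarily on a complex vector
space, with moment map $\mu$ normalized by $\mu(0)=0$. Let $W$ be a smooth
closed subvariety on which the complexification $G$ of $K$ acts freely. Then
$W/G$ is a smooth affine variety of dimension $\dim W-\dim G$ \cite{L}.
Moreover, $W\cap\mu^{-1}(0)$ is a $K$-equivariant deformation retract of $W$,
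and its quotient by $K$ is homeomorphic to $W/G$ \cite{KN,Ne,S}.

\item[(B)] A smooth affine variety of complex dimension $d$ has no cohomology
in degrees greater than $d$ \cite{AF}, \cite[\S 7]{M}.

\item[(C)] Let $K$ act on a smooth complex variety $Y$, and let $Z$ be a
closed invariant subvariety of complex codimension at least $d$. Then
$H^k_K(Y)\to H^k_K(Y\smallsetminus Z)$ is bijective for $k\leq2d-2$. Indeed,
$H^k(Y,Y\smallsetminus Z)$ vanishes for $k<2d$ by general position, and the
Serre spectral sequence gives the same vanishing equivariantly.
\end{itemize}

We apply these to the group $G=\big(SL(2,\C)\times(\C^*)^n\big)/\{\pm1\}$, of
dimension $n+3$. Let it act by the formulas \eqref{action} on a second copy of
$T^*\C^{2n}$, with row vectors $w_i$ and column vectors $z_i$. Let $W$ be the
closed invariant subvariety given by
\begin{equation}\label{W}
\textstyle\sum_i z_iw_i=aI,\qquad w_iz_i=2\alpha_i\quad\text{for all }i.
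\end{equation}
Let $U\subseteq V$ be the open set of those $z$ for which at least three of
the lines $\C z_i$ are distinct.

\begin{lemma}\label{affine}
The projection $(w,z)\mapsto z$ makes $W$ a bundle of $(n-3)$-dimensional
affine spaces over $U$. In particular, $W$ is smooth of dimension $3n-3$.
The action of $G$ on $W$ is free.
\end{lemma}

\begin{proof}
Let $(w,z)\in W$. Each $z_i$ is nonzero because $w_iz_i\neq0$. Suppose that
every $z_i$ lies on one of two distinct lines $\ell$ and $\ell'$, and let
$\pi$ be the projection onto $\ell$ along $\ell'$. Then
$$a=\tr(\pi\cdot aI)=\sum_i w_i\pi z_i=2\sum_{z_i\in\ell}\alpha_i,$$
contrary to genericity. Hence $z\in U$.

The fiber of $W$ over $z\in U$ is the preimage of $(0,2\alpha)$ under the
linear map
$$w\longmapsto\Big(\text{traceless part of }\textstyle\sum_i z_iw_i,\
w_1z_1,\ldots,w_nz_n\Big)\in\mathfrak{sl}(2,\C)\oplus\C^n.$$
If $(B,\beta)\in\mathfrak{sl}(2,\C)\oplus\C^n$ annihilates the image under the
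trace pairing, then $\sum_i w_i(Bz_i+\beta_iz_i)=0$ for all $w$, so
$Bz_i=-\beta_iz_i$ for all $i$. A $2\times2$ matrix with three distinct
eigenlines is scalar, so $B=0$ and $\beta=0$. Our linear maps thus form a
surjection of vector bundles over $U$, with kernel of rank $2n-(n+3)$, and $W$
is an affine bundle modeled on this kernel.

Finally, if $[A;e_1,\ldots,e_n]$ fixes $z\in U$, then $A$ has three distinct
eigenlines. Hence $A=\pm I$, and every $e_i$ equals the same sign.
\end{proof}

\begin{proof}[Proof of \ref{ordinary}]
Make the real linear, invertible, $K$-equivariant substitution
$$z_i=q_i+p_i^*,\qquad w_i=q_i^*-p_i.$$
It gives
$$z_iw_i=(q_iq_i^*-p_i^*p_i)+\big((q_ip_i)^*-q_ip_i\big),\qquad
z_iz_i^*-w_i^*w_i=2\big((q_ip_i)^*+q_ip_i\big).$$
Sum these identities over $i$, and also take the trace of each. Separating
hermitian from skew-hermitian parts, we find that \eqref{cx} and \eqref{re}
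are together equivalent to \eqref{W} and
$$\textstyle\sum_i(z_iz_i^*-w_i^*w_i)=0,\qquad
|z_i|^2-|w_i|^2=0\quad\text{for all }i.$$
The last equations say that $\mu(w,z)=0$, with $\mu$ as in (A). So
$N=W\cap\mu^{-1}(0)$. In particular, $K$ acts freely on $N$.

By (A) and Lemma \ref{affine}, $X$ is homeomorphic to a smooth affine variety
of dimension $(3n-3)-(n+3)=2n-6$. By (B), we have $H^k(X)=0$ for $k>2n-6$.

Next consider the $K$-equivariant maps
$$N\hookrightarrow W\longrightarrow U\hookrightarrow V.$$
The first two are homotopy equivalences, by (A) and Lemma \ref{affine}. The
set $V\smallsetminus U$ is the preimage of finitely many diagonal copies of
$\C P^1\times\C P^1$ in $(\C P^1)^n$, so it has codimension $n-2$. By (C), the
ring homomorphism
$$R=H^*_K(V)\longrightarrow H^*_K(N)=H^*(X)$$
is bijective in degrees at most $2n-6$. It preserves $c_i$ and $p$, since
these classes come from $H^*_K(pt)$, and the theorem follows.
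\end{proof}

\section{Equivariant cohomology of $X$}\label{eq}

We now return to the coordinates $(p,q)$. Given a nonempty short set $S$,
write $m_S=\min S$ and $n_S=\min S^c$. Put $\Sb=S\smallsetminus\{m_S\}$ and
$\Lb=S^c\smallsetminus\{n_S\}$, and define
$$r_S=\prod_{j\in\Lb}(c_j+c_{n_S})\prod_{i\in\Sb}(c_i+x),$$
a polynomial of cohomological degree $2(n-2)$.

\begin{theorem}[Harada--Proudfoot \cite{HP}]\label{main}
The classes $c_i$, $p$, and $x$ identify $\hso(X)$ with
$\Q[c_1,\ldots,c_n,p,x]/\cJ$, where the ideal $\cJ$ has generators
\begin{itemize}
\item[1)] $p-c_i^2$, for $1\leq i\leq n$;
\item[2)] $r_S$, for each nonempty short set $S$.
\end{itemize}
\end{theorem}

\begin{remark}
The factors $c_j+c_{n_S}$ express the condition that the vectors $q_j$ with
$j\in S^c$ lie on one line, and we use this twice. In Lemma \ref{relations},
the condition puts too much weight on that line for the real moment map
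equation to hold. In Lemma \ref{basis}, we test it on the configurations in
$(\C P^1)^n$ having the points of a short set $T$ at one pole and the others
at the opposite pole. This is the familiar device of restricting to the fixed
points of a torus, although the proof needs only the resulting substitutions.
\end{remark}

\begin{lemma}\label{relations}
The generators of $\cJ$ vanish in $\hso(X)$.
\end{lemma}

\begin{proof}
The map $q:N\to V$ is $K$-equivariant and $S^1$-invariant, so it induces a
homomorphism $R=H^*_K(V)\to H^*_{K\times S^1}(N)=\hso(X)$. This accounts for
the first family.

On $N$ we have $q_i\neq0$ and $p_iq_i=0$, so there is a unique continuous
function $t_i:N\to\C$ with
$$p_i\xi=t_i\det(q_i,\xi)\qquad\text{for all }\xi\in\C^2.$$
The action \eqref{action} multiplies $t_i$ by $e_i^{-2}$ and $\det(q_i,q_j)$
by $e_ie_j$. The circle multiplies $t_i$ by $\lambda$ and fixes
$\det(q_i,q_j)$. The functions $\det(q_j,q_{n_S})$ for $j\in\Lb$ and $t_i$ for
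$i\in\Sb$ therefore make up an equivariant section of
$$\bigoplus_{j\in\Lb}\cL_{jn_S}^*\ \oplus\
\bigoplus_{i\in\Sb}(\cL_{ii}\otimes\cK).$$
The Euler class of this bundle is $(-\frac12)^{|\Lb|}\,r_S$, so it suffices to
show that the section has no zeros.

Suppose that it vanishes at $(p,q)\in N$. Then the vectors $q_j$ for
$j\in S^c$ are nonzero multiples of a single unit vector $\xi$, so $p_j\xi=0$
for $j\in S^c$. We also have $p_i=0$ for $i\in\Sb$. Equation \eqref{cx} now
gives $0=\sum_i q_ip_i\xi=q_{m_S}(p_{m_S}\xi)$, so that $p_i\xi=0$ for every
$i$. Evaluating \eqref{re} on $\xi$, we reach the contradiction
\[
a=\sum_i\big(|q_i^*\xi|^2-|p_i\xi|^2\big)\geq\sum_{j\in S^c}|q_j|^2
\geq2\sum_{j\in S^c}\alpha_j>a.\qedhere
\]
\end{proof}

Let $v_S=\prod_{j\in\Lb}(c_j+c_{n_S})\prod_{i\in\Sb}c_i\in R$ be the value of
$r_S$ at $x=0$.

\begin{lemma}\label{basis}
The elements $v_S$, with $S$ nonempty and short, form a basis of $R^{2(n-2)}$.
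Consequently they generate the ideal $R^{\geq2(n-2)}$.
\end{lemma}

\begin{proof}
For a nonempty short set $T$, let $\varepsilon_T:R\to\Q$ be the homomorphism
that sends $c_i$ to $-1$ if $i\in T$ and to $1$ otherwise. Then
$\varepsilon_T(v_S)\neq0$ exactly when these signs are constant on $S^c$. The
long set $S^c$ cannot lie inside the short set $T$, so
$$\varepsilon_T(v_S)\neq0\iff T\subseteq S.$$
If we list the sets in order of cardinality, the square matrix
$\big(\varepsilon_T(v_S)\big)$ is triangular with nonzero diagonal. Hence the
$2^{n-1}-1$ elements $v_S$ are linearly independent.

On the other hand, $R^{2(n-2)}$ has a basis consisting of the monomials
$p^{(n-2-|E|)/2}\prod_{i\in E}c_i$, where $E\subsetneq\on$ and
$|E|\equiv n\pmod 2$. There are $2^{n-1}-1$ of these as well. The last
assertion holds because $R$ is generated in degree $2$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
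Let $P=\Q[c_1,\ldots,c_n,p,x]/\cJ$. Lemma \ref{relations} provides a
homomorphism $f:P\to\hso(X)$. By Lemma \ref{basis} and Theorem \ref{ordinary},
the induced map $P/xP\to H^*(X)$ is an isomorphism. In particular
$\hso(X)\to H^*(X)$ is onto, so the Gysin sequence of the circle bundle
$X\times ES^1\to X\times_{S^1}ES^1$ breaks into short exact sequences. For
each $k$ we get a commutative diagram with exact rows:
$$\begin{CD}
@. P^{k-2} @>x>> P^k @>>> (P/xP)^k @>>> 0\\
@. @VfVV @VfVV @VV\cong V @.\\
0 @>>> H^{k-2}_{S^1}(X) @>x>> H^k_{S^1}(X) @>>> H^k(X) @>>> 0.
\end{CD}$$
By the snake lemma, $f$ is bijective in degree $k$ if it is bijective in
degree $k-2$. Both rings vanish in negative degrees, so $f$ is an isomorphism.
\end{proof}

\begin{remark}\label{integers}
The same proof computes the integral ring. Following \cite{HP}, use the
generators $b_k=\eu(\cL_{1k})$, so that $\eu(\cL_{ij})=b_i+b_j-b_1$. Then
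$\hso(X;\Z)$ is the quotient of $\Z[b_1,\ldots,b_n,x]$ by the elements
$b_k(b_k-b_1)$ for $k\geq2$ and
$$2^{-|\Lb|}\,r_S=\prod_{j\in\Lb}(b_j+b_{n_S}-b_1)\prod_{i\in\Sb}(2b_i-b_1+x)$$
for $S$ nonempty and short.

Indeed, the characters $e_1e_k$ form a basis of the character lattice of
$K_1$. The proof of Lemma \ref{ambient} therefore gives
$H^*_K(V;\Z)=\Z[b_1,\ldots,b_n]/\langle b_k(b_k-b_1)\rangle$, a lattice in $R$
which is generated as a ring in degree $2$. The topological arguments are
unchanged, and the displayed products are, up to sign, the integral Euler
classes of Lemma \ref{relations}. In Lemma \ref{basis}, each $\varepsilon_T$
takes integer values on the lattice, and the triangular matrix
$\big(\varepsilon_T(2^{-|\Lb|}v_S)\big)$ has diagonal entries $\pm1$. Every
lattice element of degree $2(n-2)$ thus has integer coordinates in the basis
$\{2^{-|\Lb|}v_S\}$, as required.
\end{remark}

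\begin{example}
Take $\alpha=(1,1,1,2)$. The seven nonempty short sets are the four singletons
and the three pairs in $\{1,2,3\}$, matching the seven basis elements $p$ and
$c_ic_j$ $(i<j)$ of $R^4$. For $S=\{1,2\}$ we have $r_S=(c_4+c_3)(c_2+x)$. The
number $\varepsilon_T(v_S)$ equals $2$, $-2$, $-2$ for $T=\{1\}$, $\{2\}$,
$\{1,2\}$, respectively, and vanishes for the other four sets $T$.
\end{example}

\end{document}
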